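\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\dx}{\;{\rm d}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\PP}{{\mathcal P}}

\begin{document}

\title[Isomorphisms and regular operators]{On isomorphisms of $C(K)$ spaces\\
for powers and homogeneous compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for arbitrary compact spaces $K,L$ and every uncountable cardinal $\lambda$ above the weight of $L$, if $C(K^\lambda)$ embeds into $C(L^\lambda)$ isomorphically then it does so isometrically. In a class containing all Eberlein and all dyadic compacta we determine when large powers have isomorphic spaces of continuous functions: this happens exactly when each of $K,L$ is a retract, in the sense of positive unital operators, of a power of the other. We also prove a Banach--Stone theorem with no bound on the distortion: $2^{\omega_1}$ is the only zero-dimensional homogeneous compact space $K$ for which $C(K)$ is isomorphic to $C([0,1]^{\omega_1})$.
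\end{abstract}

\maketitle

\section{Introduction}

A compact space $K$ can be recovered from the Banach space $C(K)$ given up to isometry, or even up to distortion less than $2$ (Amir \cite{Am65}, Cambern \cite{Ca67}). For a general isomorphism $C(K)\sim C(L)$ there is a wide gap between the known necessary conditions and the known sufficient ones.

On the side of necessary conditions, Plebanek \cite{Pl15} showed that $K$ must have a $\pi$-base of sets whose closures are continuous images of closed subspaces of $L$; see also \cite{Pl13} and Rondo\v{s} \cite{Ro23}. For $L=[0,1]^\lambda$, however, this conclusion holds for every compact space $K$ of weight $\lambda$.

The classical way of producing isomorphisms is due to Miljutin \cite{Mi66} and Pe\l czy\'nski \cite{Pe68}. An operator between spaces of continuous functions is {\em regular} if it is positive and maps $1$ to $1$. Let us call $K$ a {\em regular retract} of $L$ if there are regular operators
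\[A:C(K)\to C(L),\quad B:C(L)\to C(K)\quad\mbox{with } BA={\rm id}.\]
One shows that each of two spaces is a regular retract of the other and then applies the decomposition method. This works for uncountable metric compacta, for compact groups of the same infinite weight \cite{Pe68}, and for Dugundji spaces of weight $\omega_1$ (Ditor and Haydon \cite{DH76}); see \cite{LMRS} for recent versions concerning positive operators. It does not account for all isomorphisms, as the example at the end of section 7 shows. We are led to the following question.

\begin{problem}\label{in:1}
For which classes of compacta does $C(K)\sim C(L)$ imply that $K$ and $L$ are regular retracts of each other? In particular, which spaces $K$ satisfy $C(K)\sim C([0,1]^\lambda)$?
\end{problem}

Our main results say that for large powers the isomorphic theory reduces to the isometric one. Let $\lambda$ be an uncountable cardinal greater than the weights of $K$ and $L$. By Theorem \ref{re:1}, if $C(K^\lambda)$ embeds into $C(L^\lambda)$ then it embeds by a regular isometry; here $K$ and $L$ are arbitrary. (For the comparison of isomorphic and isometric embeddings of separable $C(K)$ spaces see Rondo\v{s} and Sobota \cite{RS24}.) Theorem \ref{re:3} states that
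\[C(K^\lambda)\sim C(L^\lambda)\iff\mbox{each of $K,L$ is a regular retract of a power of the other},\]
provided that $K$ and $L$ have more than one point and every measure on them lives on a dyadic subspace. This covers Eberlein compacta, dyadic compacta, ordinals, and their products and continuous images. The Banach--Mazur distance between $C(K^\lambda)$ and $C(L^\lambda)$ is then either infinite or below an absolute constant.

For the cube of weight $\omega_1$ we get purely topological answers. If $K$ is homogeneous, or is an infinite power, then $C(K)\sim C([0,1]^{\omega_1})$ if and only if $K$ is a Dugundji space of weight $\omega_1$. For zero-dimensional homogeneous $K$ this means that $K$ is homeomorphic to $2^{\omega_1}$ (Corollary \ref{re:5}). Shapiro \cite{Sh93} and Bell \cite{Be92} reached the last conclusion from the topological hypothesis that $K$ is dyadic of weight $\omega_1$. Without any assumption on $K$, the relation $C(K)\sim C([0,1]^{\omega_1})$ forces $K$ to contain $2^{\omega_1}$ (Corollary \ref{re:6}); from \cite{Pl15} it was known that $K$ maps onto $[0,1]^{\omega_1}$.

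Section 2 fixes the terminology. In section 3 we show how positive operators whose composition dominates the identity can be corrected, locally, to regular operators that factor it. Section 4 attaches a semicontinuous modulus to an arbitrary operator with values in the space of functions on a product. The two tools are combined in section 5. In section 6 we use the modulus to prove that certain quotient maps of $K$ are open, and section 7 contains the results described above.

\section{Preliminaries}

Compact spaces are nonempty and Hausdorff, scalars are real, and the weight $w(K)$ is infinite by convention. The space $M(K)=C(K)^*$ and its subset $P(K)$ of probability measures carry the $weak^*$ topology. The image of a measure $\eta$ under a map $\pi$ is denoted by $\pi[\eta]$, and lsc stands for lower semicontinuous.

A {\em kernel} from $Y$ to $K$ is a bounded family $\rho=(\rho_y)_{y\in Y}$ of nonnegative Radon measures on $K$. It is {\em continuous} (or {\em lsc}) if the function $y\to\rho_y(f)$ is so for every nonnegative $f\in C(K)$. Regular operators $C(K)\to C(Y)$ correspond to continuous kernels consisting of probability measures.

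\begin{lemma}\label{pr:1}
Let $\rho$ be an lsc kernel from a compact space $Y$ to $K$.
\begin{itemize}
\item[(i)] If the restriction of $y\to\|\rho_y\|$ to a set $E\sub Y$ is continuous then so is the restriction of $\rho$ to $E$.
\item[(ii)] The function $y\to\rho_y(U)$ is lsc for every open $U\sub K$.
\item[(iii)] For $0\le\eta\in M(Y)$ define $\eta\rho\in M(K)$ by $\eta\rho(f)=\int\rho_y(f)\dx\eta(y)$. Then $\eta\rho(C)=\int\rho_y(C)\dx\eta(y)$ whenever $C$ is open or closed.
\end{itemize}
Moreover, $\mu\to|\mu|$ is an lsc kernel on every ball of $M(K)$.
\end{lemma}

\begin{proof}
For $0\le f\le1$ the lsc functions $\rho_y(f)$ and $\rho_y(1-f)$ add up to $\|\rho_y\|$, which gives (i). The indicator of $U$ is the supremum of an increasing net of nonnegative continuous functions, and Radon integrals commute with suprema of increasing nets of nonnegative lsc functions; this gives (ii) and (iii). Finally, $|\mu|(f)=\sup\{\mu(g):|g|\le f\}$ for $f\ge0$.
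\end{proof}

\begin{lemma}\label{pr:2}
Let $\eta$ be a continuous kernel from $X$ to $Y$ and let $\pi:Y\to Q$ be a continuous map of compacta such that $m=\pi[\eta_\xi]$ does not depend on $\xi$. Then $\xi\to\int(b\circ\pi)g\dx\eta_\xi$ is continuous for every bounded Borel function $b$ on $Q$ and every $g\in C(Y)$.
\end{lemma}

\begin{proof}
If continuous functions $b_n$ tend to $b$ in $L_1(m)$ then the corresponding integrals converge uniformly in $\xi$.
\end{proof}

If $\rho$ is a continuous probability kernel and $\eta\rho=\delta_x$ then $\rho_y=\delta_x$ on the support of $\eta$; to see this, test on nonnegative functions vanishing at $x$. Hence $K$ is a regular retract of $L$ if and only if there is a continuous map $h$ from a closed subset of $L$ onto $K$ such that $h$ has a regular averaging operator and $y\to\delta_{h(y)}$ extends to a continuous map $L\to P(K)$. In that case $C(K)$ is isometric to a $1$-complemented subspace of $C(L)$.

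Being a regular retract is a transitive relation, and it is preserved by arbitrary products (take product measures). Every retract is a regular retract. The two-point space is a regular retract of every compact space with more than one point.

We say that $L$ has {\em property} (D) if the support of every measure from $P(L)$ lies in a dyadic subspace of $L$. This property is preserved by products (consider the marginals) and by continuous images (lift the measure). It holds whenever supports of measures are metrizable, so for ordinal intervals, for Eberlein compacta and, under MA+$\neg$CH, for all Corson compacta; see \cite{Ne84} and \cite{AMN}.

Until the end of section 5, $\kappa$ is a regular uncountable cardinal and {\em small} means less than $\kappa$. A {\em $\kappa$-set} is a nonempty intersection of a small family of zero sets; thus $\omega_1$-sets are nonempty closed $G_\delta$ sets. Any intersection of a small family of open sets is a union of $\kappa$-sets.

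An elementary submodel $M$ of a sufficiently large $H(\chi)$ is {\em suitable} if $|M|<\kappa$, $M\cap\kappa$ is an ordinal, and $M$ contains the finitely many objects fixed beforehand. Every small set belonging to $M$ is then a subset of $M$. For a compact space $K\in M$ let $q_M:K\to K_M$ identify the points that are not separated by $C(K)\cap M$. We regard $C(K_M)$ as the closure of $C(K)\cap M$ in $C(K)$. The words {\em fibre} and {\em saturated} refer to $q_M$. Every $\kappa$-set from $M$ is saturated, and every nonempty closed saturated set is a $\kappa$-set.

Call $L$ {\em $\kappa$-open} if $q_M:L\to L_M$ is open for all suitable $M$ containing some fixed parameter. A product $\prod_{j\in J}L_j$ of compacta of small weight is $\kappa$-open, because $q_M$ is the projection onto the coordinates from $J\cap M$. The $\omega_1$-open spaces are exactly the {\em openly generated} compacta of Shchepin \cite{Sc81}; this is due to Bandlow \cite{Ba91}, see also \cite{Mi12}.

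Recall that $K$ is a {\em Dugundji space} if every embedding of $K$ into a compact space admits a regular extension operator. The following facts are needed only for Corollaries \ref{re:5} and \ref{re:6}.

\begin{theorem}\label{pr:3}
Let $K$ be a compact space of weight $\omega_1$.
\begin{itemize}
\item[(a)] If $K$ is openly generated then it is Dugundji, and if it is Dugundji then it is dyadic {\rm(Haydon \cite{Hay74}, see \cite{Sc81})}.
\item[(b)] If $K$ is dyadic then it contains a copy of $2^{\omega_1}$ {\rm(see Hagler \cite{Hag75})}.
\item[(c)] If $K$ is Dugundji then $C(K)\sim C([0,1]^{\omega_1})$ {\rm(Ditor and Haydon \cite{DH76})}.
\item[(d)] If $K$ is Dugundji, zero-dimensional and has no $G_\delta$ points then it is homeomorphic to $2^{\omega_1}$ {\rm(Shchepin \cite{Sc76})}.
\end{itemize}
\end{theorem}

\section{Localization}

Consider a continuous map $p:X\to K$ of compact spaces. A closed set $X'\sub X$ will be called {\em large} if $p[X']$ is a $\kappa$-set in $K$. In this section we assume that $X$ itself is large.

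\begin{lemma}\label{lo:1}
Let $\PP$ be a small family of hereditary properties of subsets of $X$. Suppose that, for each $P\in\PP$, every nonempty closed subset of $X$ has a nonempty relatively open subset satisfying $P$. Then some large set satisfies all $P\in\PP$.

In particular, a bounded lsc function on $X$ is constant on some large set, and so is a continuous map from $X$ into a compact space of small weight.
\end{lemma}

\begin{proof}
Take a large set $X'$ and $P\in\PP$. Let $X_0\sub X'$ be a minimal closed set with $p[X_0]=p[X']$, and let $W\neq\emptyset$ be a relatively open subset of $X_0$ satisfying $P$. By minimality, $p[X']\sm p[X_0\sm W]$ is a nonempty relatively open subset of a $\kappa$-set, so it contains a $\kappa$-set $Z$. Then $X_0\cap p^{-1}[Z]$ is a large subset of $W$.

We treat the properties one at a time and take intersections at limit stages. These intersections are large, since $\kappa$ is regular and $p$ commutes with decreasing intersections of compact sets.

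If $u$ is bounded and lsc then $\{\xi\in C:u(\xi)>\sup_Cu-1/n\}$ is nonempty and relatively open in any nonempty $C$. So the first part applies to the properties `$u$ oscillates by at most $1/n$'. For a continuous map we use a small family of continuous functions separating the points of its range.
\end{proof}

\begin{theorem}\label{lo:2}
Let $\eta$ be a continuous kernel from $X$ to a compact space $Y$ and let $\rho$ be a continuous kernel from $Y$ to $K$. Suppose that
\[\eta_\xi\rho(\{p(\xi)\})>0\quad\mbox{for every }\xi\in X.\]
Then there are a large set $X'$ and continuous probability kernels $\eta'$ from $X'$ to $Y$ and $\rho'$ from $Y$ to $K$ such that $\eta'_\xi\rho'=\delta_{p(\xi)}$ for $\xi\in X'$.
\end{theorem}

\begin{proof}
Write $\sigma_\xi=\eta_\xi\rho$ and $d(\xi)=\sigma_\xi(\{p(\xi)\})$. Say that $W\sub X$ has property $P_n$ if there is a continuous $f_n:K\to[0,1]$ such that
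\[f_n(p(\xi))=1\quad\mbox{and}\quad\sigma_\xi(f_n)\le d(\xi)+1/n\quad\mbox{for all }\xi\in W.\]
Given a nonempty closed $C\sub X$, pick $\xi_0\in C$ with $d(\xi_0)<\inf_Cd+1/n$. Then pick $f_n$ equal to $1$ near $p(\xi_0)$ with $\sigma_{\xi_0}(f_n)<\inf_Cd+1/n$. By continuity $f_n$ witnesses $P_n$ on a neighbourhood of $\xi_0$ in $C$.

By Lemma \ref{lo:1} we may thus assume that $X$ has all the properties $P_n$. Replacing $f_n$ by $f_1\cdots f_n$, we may also assume that $f_n$ decrease to a function $f$. Put $a_n(y)=\rho_y(f_n)$ and $a(y)=\rho_y(f)=\lim_na_n(y)$. We have $a(y)\ge\rho_y(\{p(\xi)\})$, and both sides have the same integral $d(\xi)>0$ with respect to $\eta_\xi$. Therefore
\begin{equation}\label{lo:e}
f\cdot\rho_y=a(y)\delta_{p(\xi)}\quad\mbox{for $\eta_\xi$-almost all }y.
\end{equation}

The map $\pi=(a_n)_n$ takes $Y$ into a metrizable compact space. Using Lemma \ref{lo:1} again we may assume that $m=\pi[\eta_\xi]$ does not depend on $\xi$. By the Egorov theorem there are $c>0$ and a compact set $C\sub\pi[Y]$ with $m(C)>0$ such that, on $F=\pi^{-1}[C]$, we have $a\ge c$ and $a_n\to a$ uniformly. After passing to a subsequence, $a_n-a_{n+1}\le2^{-n}$ on $F$. Define for all $y\in Y$
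\[w_n(y)=\frac{1}{\max\{1,2^n(a_n(y)-a_{n+1}(y))\}},\]
\[\gamma_y=\Big(f_1-\sum_nw_n(y)(f_n-f_{n+1})\Big)\cdot\rho_y.\]
The $n$-th term of the series contributes a measure of norm at most $2^{-n}$, which depends continuously on $y$. As $0\le w_n\le1$, it follows that $\gamma$ is a continuous kernel. Moreover, $\gamma_y=f\cdot\rho_y$ for $y\in F$. Fix any $x_0\in K$ and let
\[\rho'_y=\frac{\gamma_y+(c-\|\gamma_y\|)^+\,\delta_{x_0}}{\max\{c,\|\gamma_y\|\}},\qquad\eta'_\xi=\frac{1_F\cdot\eta_\xi}{m(C)}.\]
These are continuous probability kernels, the second one by Lemma \ref{pr:2}. By \eqref{lo:e}, $\rho'_y=\delta_{p(\xi)}$ for $\eta'_\xi$-almost all $y$.
\end{proof}

\section{The modulus of an operator}

Let $T:C(K)\to C(L)$ be an operator of norm one and write $\nu_y=T^*\delta_y$. It was observed in \cite{Pl13} that $T$ can be reduced to positive operators when $y\to\|\nu_y\|$ is continuous, and in \cite{Pl15} the discontinuity of this function is handled by passing to closed subsets of $L$. Such subsets have no product structure, so we keep $L$ and enlarge the measures $|\nu_y|$ instead. The first lemma is a version of a theorem due to Efimov \cite{Ef65} for cubes and to Shchepin \cite{Sc81} for openly generated spaces.

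\begin{lemma}\label{mo:1}
If $L$ is $\kappa$-open and $\GG$ is a nonempty family of $\kappa$-sets in $L$ then $\ol{\bigcup\GG}$ is a $\kappa$-set.
\end{lemma}

\begin{proof}
Take a suitable $M\ni\GG$. The set $\bigcup(\GG\cap M)$ is saturated and $q_M$ is open, so its closure $C$ is saturated, hence a $\kappa$-set. If some $y\in\bigcup\GG$ were outside $C$, there would be $g\in C(L)\cap M$ positive at $y$ and negative on $C$. By elementarity $\{g>0\}$ would meet a member of $\GG\cap M$, which is impossible.
\end{proof}

For a bounded lsc function $u$ on $L$ we put
\[\wh u(y)=\inf\big\{\sup\nolimits_Gu:\ G\mbox{ is a $\kappa$-set containing }y\big\}.\]

\begin{lemma}\label{mo:2}
Let $L$ be $\kappa$-open and let $u,v$ be bounded lsc functions on $L$.
\begin{itemize}
\item[(i)] Every set $\{\wh u\le r\}$ is empty or is a $\kappa$-set. Consequently $\wh u$ is lsc, and each point lies in a $\kappa$-set on which $\wh u$ is constant.
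\item[(ii)] The set $\{u=\wh u\}$ meets every $\kappa$-set.
\item[(iii)] $\wh{u+v}=\wh u+\wh v$.
\end{itemize}
\end{lemma}

\begin{proof}
The infimum defining $\wh u(y)$ is attained, because we can intersect countably many $\kappa$-sets. Hence $\{\wh u\le r\}$ is the union of all $\kappa$-sets contained in the closed set $\{u\le r\}$. If this union is nonempty then by Lemma \ref{mo:1} its closure is one of those $\kappa$-sets. This proves the first statement of (i). It follows that $\{\wh u=r\}$ is an intersection of a small family of open sets, which gives the second.

By Lemma \ref{lo:1}, every $\kappa$-set $G$ contains a $\kappa$-set $G'$ on which $u$ and $v$ are constant. On $G'$ we have $\wh u=u$, $\wh v=v$ and $\wh{u+v}=u+v$, and (ii) follows. To get (iii) at a point $y$, choose $G\ni y$ on which $\wh u$, $\wh v$ and $\wh{u+v}$ are constant.
\end{proof}

\begin{theorem}\label{mo:3}
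If $L$ is $\kappa$-open then there is an lsc kernel $\rho$ from $L$ to $K$ such that
\begin{itemize}
\item[(a)] $|\nu_y|\le\rho_y$ and $\|\rho_y\|\le1$ for every $y\in L$;
\item[(b)] for every $f\in C(K)$, each point of $L$ lies in a $\kappa$-set on which $y\to\rho_y(f)$ is constant;
\item[(c)] if $M$ is suitable and $f\in C(K_M)$ then $y\to\rho_y(f)$ is constant on every fibre.
\end{itemize}
\end{theorem}

\begin{proof}
For $f\ge0$ let $u_f(y)=|\nu_y|(f)$ and $\rho_y(f)=\wh{u_f}(y)$. This expression is positively homogeneous in $f$, and additive by Lemma \ref{mo:2}(iii), so it defines a nonnegative measure satisfying (a). Lemma \ref{mo:2}(i) gives semicontinuity and (b). If $0\le f\in C(K)\cap M$ then the sets $\{y:\rho_y(f)\le r\}$, for rational $r$, belong to $M$ and are therefore saturated. Now (c) follows by linearity and density.
\end{proof}

We call $\rho$ the {\em modulus} of $T$.

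\section{Embeddings into spaces on products}

The next lemma is used only for complemented embeddings.

\begin{lemma}\label{ep:1}
Let $D=2^\tau$, let $m\in M(D)$ be nonnegative, and let $Y$ be compact. Suppose that $\rho$ is an lsc kernel from $D\times Y$ to $K$ such that $u(s)=\|\rho_{s,t}\|$ does not depend on $t\in Y$. Then there are a closed set $D'\sub D$ with $m(D\sm D')<1/2$ and a continuous kernel $\rho'$ from $D\times Y$ to $K$ such that $\rho'\ge\rho$ on $D'\times Y$.
\end{lemma}

\begin{proof}
Form $\wh u$ on $D$ with $\omega_1$ in place of $\kappa$. By Lemma \ref{mo:2}(i), $\wh u$ depends on a countable set $I$ of coordinates. The Lusin theorem gives a nonempty closed set $C\sub2^I$ such that $\wh u$ is continuous on $D'=C\times2^{\tau\sm I}$ and $m(D\sm D')<1/2$. Since $D'$ is a retract of $D$, it is enough to define $\rho'$ on $D'\times Y$.

By Lemma \ref{mo:2}(ii) the set $E=\{s\in D':u(s)=\wh u(s)\}$ meets every nonempty $G_\delta$ subset of $D'$. By Lemma \ref{pr:1}(i), $\rho$ is continuous on $E\times Y$. Thus, for a fixed $f\in C(K)$, the formula $\Phi(s)(t)=\rho_{s,t}(f)$ defines a norm continuous map $\Phi:E\to C(Y)$. We claim that $\Phi$ has a limit at every $s\in D'$.

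The space $E$ is ccc, so $\Phi[E]$ is separable. Let $(B_k)_k$ list the open balls with rational radii and with centres in a countable dense subset of $\Phi[E]$. Let $C_k$ be the closure in $D'$ of $\{e\in E:\Phi(e)\notin\ol{B_k}\}$. It is the closure of an open subset of $D'$, so it is $G_\delta$ by Lemma \ref{mo:1}. Hence there is $e\in E$ belonging to all those $C_k$ that contain $s$. If $\Phi(e)\in B_k$ then $e\notin C_k$, so $s\notin C_k$, and $\Phi$ takes values in $\ol{B_k}$ near $s$. Therefore $\Phi$ tends to $\Phi(e)$ at $s$.

So $\Phi$ extends continuously to $D'$. The extensions are linear and positive in $f$, and define a continuous kernel $\rho'$. As $\rho$ is lsc and equals $\rho'$ on a dense set, $\rho\le\rho'$.
\end{proof}

\begin{theorem}\label{ep:2}
Let $Y$ be a product of compact spaces of weight less than $\kappa$, let $T:C(K)\to C(Y)$ be an isomorphic embedding, and let $Z_0\sub K$ be a $\kappa$-set.
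\begin{itemize}
\item[(a)] There are a $\kappa$-set $Z\sub Z_0$ and a regular operator $A:C(K)\to C(Y)$ such that every $\delta_x$, $x\in Z$, is of the form $A^*\delta_y$.
\item[(b)] If the range of $T$ is complemented and the factors of $Y$ have property {\rm(D)} then there are a $\kappa$-set $Z\sub Z_0$, a cardinal $\tau<\kappa$ and regular operators
\[A:C(K)\to C(2^\tau\times Y),\qquad B:C(2^\tau\times Y)\to C(Z),\]
such that $BAf=f|_Z$ for every $f\in C(K)$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume that $\|T\|=1$ and let $\rho$ be the modulus of $T$. By Theorem \ref{mo:3}(c) we can split the coordinates so that $Y=Y_0\times Y_1$, where $w(Y_0)<\kappa$ and $\theta(z)=\|\rho_{z,t}\|$ does not depend on $t\in Y_1$.

In case (a) let $c=\|T^{-1}\|$ and
\[X=\{(x,\mu)\in Z_0\times M(Y):\ \|\mu\|\le c,\ T^*\mu=\delta_x\}.\]
In case (b) take $S:C(Y)\to C(K)$ with $ST={\rm id}$ and let $X=\{(x,S^*\delta_x):x\in Z_0\}$. In both cases $X$ is compact and $p(x,\mu)=x$ maps it onto $Z_0$; in case (a) this is the Hahn--Banach theorem.

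For $\xi=(x,\mu)$ put $\eta_\xi=|\mu|$. By Lemma \ref{lo:1} we may replace $X$ by a large set on which $\|\mu\|$ is constant, and then $\eta$ is a continuous kernel by Lemma \ref{pr:1}. Shrinking $X$ once more, we may assume that all $\eta_\xi$ have the same marginal $m$ on $Y_0$. For $f\ge0$ we have $f(x)=\mu(Tf)\le\eta_\xi\rho(f)$, that is, $\eta_\xi\rho\ge\delta_x$. Hence
\begin{equation}\label{ep:e}
\int_Y\rho_y(\{p(\xi)\})\dx\eta_\xi(y)\ge1\quad\mbox{for every }\xi\in X.
\end{equation}

(a) Choose a compact set $C\sub Y_0$ such that $\theta|_C$ is continuous and $m(Y_0\sm C)\le1/2$. Then $\rho$ is continuous on $C\times Y_1$, and this set contributes at least $1/2$ to \eqref{ep:e}. Consider
\[R=\{(\xi,z,t)\in X\times C\times Y_1:\ \rho_{z,t}(\{p(\xi)\})\ge1/(2c)\}.\]
The set $R$ is closed, because $(x,\sigma)\to\sigma(\{x\})$ is upper semicontinuous for $\sigma\ge0$. It projects onto $X$, because $\|\eta_\xi\|\le c$. So $R$ is large with respect to the map $(\xi,z,t)\to p(\xi)$, and by Lemma \ref{lo:1} the coordinate $z$ has a constant value $z_0$ on a large set $R'\sub R$.

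Apply Theorem \ref{lo:2} to the kernel $(\xi,z_0,t)\to\delta_t$ from $R'$ to $Y_1$ and the kernel $t\to\rho_{z_0,t}$ from $Y_1$ to $K$. We get a $\kappa$-set $Z\sub Z_0$ and a continuous probability kernel $\rho'$ on $Y_1$ such that each $\delta_x$, $x\in Z$, equals $\eta'\rho'$ for some $\eta'\in P(Y_1)$. Then $\rho'_t=\delta_x$ for $t$ in the support of $\eta'$, so we can put $Af(z,t)=\rho'_t(f)$.

(b) The space $Y_0$ has property (D). Hence there are $\tau<\kappa$, a continuous map $\vf$ from $D=2^\tau$ into $Y_0$, and a nonnegative $m'\in M(D)$ with $\vf[m']=m$. For $a\in C(D)$ let $b_a\in L_\infty(m)$ be the density of $\vf[a\cdot m']$ with respect to $m$. Put
\[\eta'_\xi(a\otimes g)=\int b_a(z)g(t)\dx\eta_\xi(z,t)\quad\mbox{for }a\in C(D),\ g\in C(Y_1).\]
This is nonnegative on the sums $\sum_i1_{D_i}\otimes g_i$, where $(D_i)_i$ is a finite clopen partition of $D$ and $g_i\ge0$. Therefore it defines a nonnegative Radon measure $\eta'_\xi$ on $D\times Y_1$. The kernel $\eta'$ is continuous by Lemma \ref{pr:2}. The marginal of $\eta'_\xi$ on $D$ is $m'$. Its image under $\vf\times{\rm id}$ is $\eta_\xi$, since $b_{a\circ\vf}=a$ for $a\in C(Y_0)$.

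Apply Lemma \ref{ep:1} to $m'$ and the kernel $(s,t)\to\rho_{\vf(s),t}$. The resulting continuous kernel $\rho'$ on $D\times Y_1$ satisfies, by \eqref{ep:e},
\[\eta'_\xi\rho'(\{p(\xi)\})\ge\int_{D'\times Y_1}\rho_{\vf(s),t}(\{p(\xi)\})\dx\eta'_\xi(s,t)\ge1/2.\]
Now we use Theorem \ref{lo:2}. In the present case $p$ is injective, so the large set it produces may be identified with a $\kappa$-set $Z\sub Z_0$. The two probability kernels give the required operators, with $D\times Y_1$ in place of $D\times Y$. The former space is a retract of the latter, which finishes the proof.
\end{proof}

\section{Open maps}

In this section $\kappa=\omega_1$, the space $L$ is openly generated, and $T:C(K)\to C(L)$, $S:C(L)\to C(K)$ are operators with $ST={\rm id}$ and $\|T\|=1$. We write $\nu_y=T^*\delta_y$ and $\mu_x=S^*\delta_x$, and $\rho$ is the modulus of $T$. For suitable $M$, $T$ maps $C(K_M)$ into $C(L_M)$ and $S$ maps $C(L_M)$ into $C(K_M)$. The passage to an open set on which $\|\mu_x\|$ is almost constant, used in the next proof, follows \cite{Pl15}.

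\begin{theorem}\label{om:1}
For every nonempty closed $G_\delta$ set $Z\sub K$ there is a cozero set $V\sub K$ meeting $Z$ such that $q_M:V\cap Z\to q_M[Z]$ is an open map for all suitable $M$.
\end{theorem}

\begin{proof}
Put $\sigma_x=|\mu_x|\rho$. For $f\ge0$, $\sigma_x(f)$ is the supremum of $|\mu_x|(g)$ over continuous $g$ with $0\le g(y)\le\rho_y(f)$, so $\sigma$ is an lsc kernel. Let $\eps=1/6$. Take a nonempty relatively open set $U\sub Z$ on which the lsc functions $\|\mu_x\|$ and $\|\sigma_x\|$ oscillate by at most $\eps$, and let $d=\inf_{x\in U}\sigma_x(\{x\})$.

Choose $x_0\in U$ and a continuous $f_0:K\to[0,1]$, equal to $1$ near $x_0$, with $\sigma_{x_0}(f_0)<d+\eps$. Choose also $h\in C(L)$ with $\|h\|\le1$ and $\mu_{x_0}(h)>\|\mu_{x_0}\|-\eps$. For $x\in U$ close to $x_0$ we have $\mu_x(h)>\|\mu_x\|-2\eps$ and
\[\sigma_x(f_0)=\|\sigma_x\|-\sigma_x(1-f_0)\le\sigma_{x_0}(f_0)+2\eps<d+3\eps.\]
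Hence there is a cozero set $V\ni x_0$ such that
\begin{equation}\label{om:e}
\sigma_x(V\sm\{x\})<1/2\quad\mbox{and}\quad\|\mu_x\|-\mu_x(h)<1/3\quad\mbox{for }x\in V\cap Z.
\end{equation}

Let $M$ be suitable, so that it contains $Z$, $V$ and $h$. Fix $x\in V\cap Z$ and an open set $O$ with $x\in O\sub V$. Take a continuous $f:K\to[0,1]$ with $f(x)=1$ which vanishes outside $O$; this function need not belong to $M$. Define
\[g(y)=\max\{|Tf(y')|:\ q_M(y')=q_M(y)\}.\]
Since $q_M$ is open on $L$, the function $g$ is continuous, so $g\in C(L_M)$. Consequently $w=S(gh)$ belongs to $C(K_M)$. As $0\le g\le1$ and $|\mu_x|-h\cdot\mu_x$ is a nonnegative measure of norm less than $1/3$,
\[w(x)\ge|\mu_x|(g)-1/3\ge\mu_x(Tf)-1/3=2/3.\]

Suppose that the fibre $H$ of a point $x'\in V\cap Z$ misses $O$. The set $W=V\sm H$ is open and saturated, and it contains $O$. Its indicator is the supremum of an increasing net in $C(K_M)$, so $y\to\rho_y(W)$ is constant on fibres by Theorem \ref{mo:3}(c). Since $|Tf(y)|\le\rho_y(W)$ for all $y$, we get $g(y)\le\rho_y(W)$. By \eqref{om:e},
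\[w(x')\le|\mu_{x'}|(g)\le\sigma_{x'}(W)<1/2.\]

We have shown that $V\cap Z\cap\{w>1/2\}$ is a saturated, relatively open neighbourhood of $x$ in $Z$, and that all its fibres meet $O$. Hence $q_M[O\cap Z]$ is a neighbourhood of $q_M(x)$ in $q_M[Z]$.
\end{proof}

The last lemma provides a set $Z$ to which Theorem \ref{om:1} can be usefully applied when $K$ is not homogeneous.

\begin{lemma}\label{om:2}
If $M$ is suitable and $x$ is a $G_\delta$ point of $K$ then the fibre of $x$ is $\{x\}$.
\end{lemma}

\begin{proof}
Let $\gamma$ be either of the lsc kernels $\rho$ and $\rho+\nu$, and let $H$ be a fibre in $L$. By Theorem \ref{mo:3}(c), $\|\gamma_y\|$ has a constant value $c$ on $H$. For a nonempty closed $G_\delta$ set $G\sub H$ put
\[a(G)=\sum_{v\in K}\ \inf_{y\in G}\gamma_y(\{v\}).\]
We first check that $a(G)\le a(H)$.

Take a rational $r<a(G)$. For some $k$ there is a nonnegative measure of norm at least $r$, supported by at most $k$ points, which lies below $\gamma_y$ for all $y\in G$. Consider the pairs $i=(U,s)$, where $U\in M$ is a cozero set containing $H$ and $s>c$ is rational, directed by decreasing both entries. By elementarity, for each $i$ there are a nonempty closed $G_\delta$ set $G_i\in M$ contained in $U$ and a nonnegative measure $\alpha_i$, supported by at most $k$ points, such that
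\[\|\alpha_i\|\ge r,\qquad\alpha_i\le\gamma_y\ \mbox{ and }\ \|\gamma_y\|<s\quad\mbox{for }y\in G_i.\]
Let $\alpha$ be a cluster point of the net $(\alpha_i)_i$. It is supported by at most $k$ points and $\|\alpha\|\ge r$.

Fix $y\in H$, $\eps>0$ and a continuous $f:K\to[0,1]$. The set
\[W=\{y':\gamma_{y'}(1-f)>\gamma_y(1-f)-\eps\}\]
is an open neighbourhood of $y$, so its saturation is an open set containing $H$. The sets $G_i$ are saturated, so they eventually meet $W$, and then $\alpha_i(f)\le s-\gamma_y(1-f)+\eps$. In the limit we get $\alpha(f)\le\gamma_y(f)+\eps$. Thus $\alpha\le\gamma_y$ for all $y\in H$, and $a(H)\ge r$.

Each term of the finite sum $a(G)$ is at least the corresponding term of $a(H)$, so the terms are in fact equal. Since $x$ is a $G_\delta$ point, $\gamma_y(\{x\})=\inf_n\gamma_y(f_n)$ for a fixed sequence of continuous functions $f_n$. By Theorem \ref{mo:3}(b), each $y\in H$ therefore lies in a closed $G_\delta$ set $G\sub H$ on which this quantity is constant. It follows that $\gamma_y(\{x\})$ is constant on $H$.

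The lsc functions $\|\gamma_y\|$ and $\gamma_y(K\sm\{x\})$ are thus constant on fibres, so they come from lsc functions on $L_M$. Using both choices of $\gamma$, we see that $\nu_y(\{x\})$ is a Borel function of $q_M(y)$. By Lemma \ref{pr:1}(iii) and $ST={\rm id}$,
\[\int\nu_y(\{x\})\dx\mu_{x'}(y)=\delta_{x'}(\{x\})\quad\mbox{for every }x'\in K.\]
If $q_M(x')=q_M(x)$ then $\mu_{x'}$ and $\mu_x$ have the same image on $L_M$. The integral then equals $1$, so $x'=x$.
\end{proof}

\section{Results}

We begin with the passage from isomorphic to isometric embeddings.

\begin{theorem}\label{re:1}
Let $K$ and $L$ be compact spaces, and let $\lambda>w(L)$ and $\lambda'\ge w(L)$ be cardinals.
\begin{itemize}
\item[(a)] If $C(K^\lambda)$ is isomorphic to a subspace of $C(L^{\lambda'})$ then there is a regular isometric embedding of $C(K^\lambda)$ into $C(L^{\lambda'})$.
\item[(b)] If $C(K^\lambda)$ is isomorphic to a complemented subspace of $C(L^{\lambda'})$, where $L$ has property {\rm(D)} and more than one point, then $K^\lambda$ is a regular retract of $L^{\lambda'}$.
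\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem \ref{ep:2} with $\kappa=w(L)^+$ and $Z_0=K^\lambda$. The resulting $\kappa$-set $Z$ contains a set $F$ obtained by fixing at most $w(L)$ coordinates. Then $F$ is homeomorphic to $K^\lambda$ and there is a retraction $r:K^\lambda\to F$. In case (a) the operator $f\to A(f\circ r)$ is a regular isometric embedding of $C(F)$.

In case (b) this operator has the regular left inverse $g\to(Bg)|_F$. Hence $F$ is a regular retract of $2^\tau\times L^{\lambda'}$, where $\tau\le w(L)\le\lambda'$. The latter space is a regular retract of $L^{\lambda'}$.
\end{proof}

\begin{corollary}\label{re:2}
Let $K$ and $L$ be compact spaces and let $\lambda>\max\{w(K),w(L)\}$. Then $C(K^\lambda)$ is isomorphic to a subspace of $C(L^\lambda)$ if and only if there is a continuous map $L^{w(K)}\to P(K)$ whose range contains all the Dirac measures.
\end{corollary}

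\begin{proof}
Given an embedding, the proof of Theorem \ref{re:1}(a), followed by the projection of $F$ onto one free coordinate, yields such a map defined on $L^\lambda$. It depends on at most $w(K)$ coordinates. Conversely, taking product measures we get a continuous map $L^\lambda\to P(K^\lambda)$ covering the Dirac measures, and this map defines an isometric embedding.
\end{proof}

\begin{theorem}\label{re:3}
Let $K$ and $L$ be compact spaces with property {\rm(D)}, each having more than one point, and let $\lambda>\max\{w(K),w(L)\}$. The following are equivalent:
\begin{itemize}
\item[(i)] $C(K^\lambda)\sim C(L^\lambda)$;
\item[(ii)] each of $K,L$ is a regular retract of some power of the other;
\item[(iii)] each of $C(K^\lambda),C(L^\lambda)$ is isometric to a $1$-complemented subspace of the other.
\end{itemize}
If they hold then the Banach--Mazur distance between $C(K^\lambda)$ and $C(L^\lambda)$ is bounded by an absolute constant.
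\end{theorem}

\begin{proof}
Theorem \ref{re:1}(b) shows that (i) implies (ii). If $K$ is a regular retract of a power of $L$ then the functions in the range of the operator $A$ depend on a fixed set of at most $w(K)$ coordinates. So $K$ is a regular retract of $L^{w(K)}$, and $K^\lambda$ is a regular retract of $L^\lambda$. By symmetry, (ii) implies (iii).

Assume (iii) and put $E=C(K^\lambda\times2^\omega)$. Since $C(2^\omega)$ is isomorphic to its $c_0$-sum, $E\sim c_0(E)$ with an absolute constant. The spaces $K^\lambda\times2^\omega$ and $K^\lambda$ are regular retracts of each other. Hence, if $X$ is either $C(K^\lambda)$ or $C(L^\lambda)$, then $X\sim E\oplus X_1$ and $E\sim X\oplus E_1$ with absolute constants. Pe\l czy\'nski's decomposition method gives
\[X\sim E\oplus E\oplus X_1\sim E\oplus X\sim c_0(X)\oplus c_0(E_1)\oplus X\sim c_0(E)\sim E,\]
again with absolute constants.
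\end{proof}

Condition (ii) does not mention $\lambda$, so an isomorphism for one exponent above the weights yields isomorphisms for all of them.

We turn to openly generated spaces. This class is not stable under closed subspaces or continuous images, so it is out of reach of the $\pi$-base theorem from \cite{Pl15}.

\begin{theorem}\label{re:4}
Suppose that $L$ is openly generated and that $C(K)$ is isomorphic to a complemented subspace of $C(L)$.
\begin{itemize}
\item[(a)] If $K$ is homogeneous then $K$ is openly generated.
\item[(b)] If $K=H^\lambda$ with $\lambda$ infinite then $H$ and $K$ are openly generated.
\item[(c)] If $K$ is not metrizable then it has a nonempty closed $G_\delta$ subspace which is openly generated and has no $G_\delta$ points.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{om:1} with $Z=K$ gives a nonempty open set $V$ on which $q_M$ is open for all suitable $M$.

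(a) There are homeomorphisms $g_1,\ldots,g_n$ of $K$ such that the sets $g_i[V]$ cover $K$. If $M$ contains them then each $g_i$ induces a homeomorphism of $K_M$. Thus $q_M$ is open on every $g_i[V]$, and so on $K$.

(b) If $H,\lambda\in M$ then, by the Stone--Weierstrass theorem, the quotient map of $K$ is $x\to(q_M(x_i))_{i\in\lambda\cap M}$. The set $V$ contains a nonempty open box that does not restrict some coordinate $i<\omega$. Restrict this coordinate to a nonempty open set $O\sub H$. The image of the smaller box is open and its $i$-th side is $q_M[O]$. Hence $q_M$ is open on $H$, and therefore on $K$.

(c) Fix a suitable $M_0$. As $K_{M_0}$ is metrizable, some fibre $Z$ of $q_{M_0}$ has more than one point. By Lemma \ref{om:2}, $Z$ contains no $G_\delta$ point of $K$. Take $V$ from Theorem \ref{om:1} for this $Z$, and a nonempty closed $G_\delta$ set $Z'\sub V\cap Z$. Then $Z'$ has no $G_\delta$ points. For suitable $M\ni Z'$ the set $Z'$ is saturated, so $q_M:Z'\to q_M[Z']$ is open. By the Tietze theorem and elementarity, this is the quotient map of the space $Z'$ determined by $M$.
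\end{proof}

\begin{corollary}\label{re:5}
Let $K$ be a compact space which is homogeneous or is an infinite power. Then $C(K)\sim C([0,1]^{\omega_1})$ if and only if $K$ is a Dugundji space of weight $\omega_1$.

If $K$ is zero-dimensional and homogeneous then $C(K)\sim C([0,1]^{\omega_1})$ if and only if $K$ is homeomorphic to $2^{\omega_1}$.
\end{corollary}

\begin{proof}
The weight of $K$ is the density of $C(K)$, so the first statement follows from Theorem \ref{re:4} and Theorem \ref{pr:3}(a),(c). A Dugundji space of weight $\omega_1$ contains $2^{\omega_1}$, so it has a point that is not $G_\delta$. If the space is homogeneous then no point is $G_\delta$, and Theorem \ref{pr:3}(d) applies.
\end{proof}

\begin{corollary}\label{re:6}
Every compact space $K$ with $C(K)\sim C([0,1]^{\omega_1})$ contains a copy of $2^{\omega_1}$. If $K$ is zero-dimensional then the copy can be chosen to be $G_\delta$.
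\end{corollary}

\begin{proof}
The subspace given by Theorem \ref{re:4}(c) has weight $\omega_1$. Apply Theorem \ref{pr:3}(a),(b),(d) to it.
\end{proof}

For an example, let $W$ consist of two copies of $2^{\omega_1}$ glued at one point. Each copy is the closure of an open set but is not $G_\delta$, so $W$ is not openly generated by Lemma \ref{mo:1}. The spaces $W^\omega$ and $2^{\omega_1}$ embed into each other and map onto each other. Nevertheless, by Theorem \ref{re:4}(b), $C(W^\omega)$ is not isomorphic to a complemented subspace of any $C([0,1]^\lambda)$. In particular, $W$ is not a regular retract of a Cantor cube. (Similar dyadic spaces appear in \cite{Pe68}.)

On the other hand, $C(W)$ is a hyperplane of a space isometric to $C(2^{\omega_1})$, so $C(W^n)\sim C(2^{\omega_1})$ for all finite $n\ge1$. Thus Corollary \ref{re:5} needs some hypothesis on $K$, and Theorem \ref{re:3} fails for finite exponents. We do not know whether Theorem \ref{re:3} holds for $\lambda=\omega$, nor whether property (D) can be omitted from it.

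\end{document}
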